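\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bd}{\partial}
\newcommand{\Gr}{\widetilde{Gr}}
\newcommand{\wM}{{\textstyle\bigwedge} M}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}

\title[Non-polyconvex $Q$-integrands by truncation]{Non-polyconvex $Q$-integrands by \\ truncation of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

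\begin{document}

\begin{abstract}
For each $Q\in\N$ we write down a continuous integrand of linear growth which is not polyconvex, although its sum over the sheets of a $Q$-valued map is a quasiconvex $Q$-integrand. The proof consists of one Lipschitz truncation. Two theorems of De Gennaro and De Rosa follow in a few lines: there are non-polyconvex $Q$-integrands with weakly lower semicontinuous energies, and there are measures with simple barycenter on the positively oriented Grassmannian which are not limits of weighted Gaussian images of Lipschitz $Q$-graphs. The example also gives a negative answer to a question of De Rosa, Lei and Young.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $Q\ge1$ and $n-2\ge m\ge 2$, and a bounded open set $\Omega\subseteq\R^m$. A function $\psi:\R^{(n-m)\times m}\to[0,\infty)$ assigns to each Sobolev map $f=\sum_i[f_i]:\Omega\to\A_Q(\R^{n-m})$ the energy
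\begin{equation}\label{eq:energy}
E_\psi(f)=\int_\Omega\bar\psi(Df)\,dx,\qquad\text{where}\quad \bar\psi(X_1,\dots,X_Q):=\sum_{i=1}^Q\psi(X_i).
\end{equation}
This is the anisotropic area of the graph of $f$, and $\bar\psi$ is the basic example of a $Q$-integrand.

For $Q=1$, polyconvexity is sufficient for the weak lower semicontinuity of $E_\psi$ but not necessary, as shown by \v Sver\'ak \cite{Sve} and by Alibert and Dacorogna \cite{AD}. For general $Q$, De Lellis, Focardi and Spadaro \cite{DFS} extended the work of Mattila \cite{Mat} by characterizing semicontinuity through a notion of quasiconvexity, which is again implied by polyconvexity. De Rosa, Lei and Young \cite[Theorem~1.8]{DLY} then found that a continuous $\psi$ is polyconvex as soon as $\bar\psi$ is quasiconvex for \emph{all} $Q$. In \cite[Remark~1.14]{DLY} they asked whether a single value of $Q$ could suffice, and they predicted that it could not.

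De Gennaro and De Rosa \cite[Theorem~1.1]{DD} proved that, for every $Q\ge1$ and $p\ge2$, some non-polyconvex $Q$-integrand has a weakly lower semicontinuous energy in $W^{1,p}$. Their integrand is an envelope, which is not known to be continuous, quasiconvex, or of the form $\bar\psi$. The question of \cite{DLY} therefore stayed open; see also the lecture notes \cite{DR}. The purpose of this paper is to give a short proof of their theorem, in the following stronger form. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For every $Q\ge1$ there is a continuous function $\psi:\R^{(n-m)\times m}\to[0,\infty)$ of linear growth such that the $Q$-integrand $\bar\psi$ is quasiconvex, while neither $\psi$ nor $\bar\psi$ is polyconvex. The energy $E_\psi$ is weakly lower semicontinuous in $W^{1,p}(\Omega,\A_Q(\R^{n-m}))$ for every $p\in(1,\infty)$, and weakly-$*$ lower semicontinuous for $p=\infty$.
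\end{theorem}

In particular, no single value of $Q$ suffices in \cite[Theorem~1.8]{DLY}. For $m=2$ and $n=4$ the integrand is
\[
\psi(X)=\max\big\{\min\{|\det X|,5\},\ \Lambda(|X|-2)\big\},
\]
with $\Lambda$ large in terms of $Q$. The same function also yields the second main result of De Gennaro and De Rosa, \cite[Theorem~1.2]{DD}. Here $B$ is the unit ball of $\R^m$.

\begin{theorem}\label{thm:measure}
For every $Q\ge1$ there is a positive measure $\mu$ on $\Gr^+(m,n)$, with three atoms and with barycenter $Q|B|\,e_1\wedge\dots\wedge e_m$, which is not a weak-$*$ limit of weighted Gaussian images of graphs of Lipschitz maps $f:\overline B\to\A_Q(\R^{n-m})$ with $f=Q[0]$ on $\bd B$. This remains true if the Gaussian images are multiplied by arbitrary positive constants.
\end{theorem}

The reason behind both theorems is the following. A measure on matrices can carry one unit of determinant on a matrix of size $t$ with mass $t^{-2}$, and an integrand of linear growth charges only $O(1/t)$ for this. A Lipschitz $Q$-valued map cannot do the same. Its steep part can be replaced by a map whose slope is bounded in terms of $Q$, on a set whose measure is controlled by the energy, and the replacement leaves the integral of the determinant unchanged.

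In \cite{DD} the measure comes first. Following Burago and Ivanov \cite{BI}, it is treated by slicing currents and applying the isoperimetric inequality. The integrand is then obtained by relaxation, and its possible discontinuity calls for a variant of quasiconvexity, a modified blow-up argument and a piecewise affine approximation. None of these steps is needed here, and no result of \cite{DD} is used. We rely on the basic calculus of Lipschitz $Q$-valued maps and on the general theorem of \cite{DFS} that quasiconvexity implies semicontinuity. For the statement of \cite[Theorem~1.1]{DD} alone, the single-valued versions of these tools are enough; see Remark~\ref{rmk:average}.

The techniques have a long history. Lipschitz truncation goes back to Liu \cite{Liu} and to Acerbi and Fusco \cite{AF}, and its $Q$-valued version appears in \cite[Proposition~4.4]{DS11}. Zhang \cite{Zha} used truncation to construct nonconvex quasiconvex functions of linear growth, and this is the closest precedent for our argument. Taking the maximum with a steep function is a device used by M\"uller and \v Sver\'ak \cite{MS} to extend rank-one convex functions. Functions which are locally but not globally polyconvex, as $\psi$ is, were found by Kristensen \cite{Kri}. Recently, and for single-valued maps, Braides, Kristensen and Scalabrino \cite{BKS} combined truncation with the invariance of the integral of the determinant to show that a homogenized density is not polyconvex, and truncation is used in \cite[Section~3]{Gar} to modify a quasiconvex integrand outside a ball. Finally, the shape of our measure, with two moderate slopes and one steep slope, follows \cite{BI,DD}. Our contribution is the explicit integrand, together with the observation that its quasiconvexity can be checked directly for $Q$-valued maps.

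\vspace{2ex}

{\bf Structure of the paper.}
Section~\ref{sec:prelim} states the known results that we use. In Section~\ref{sec:integrand} we define $\psi$, establish the key inequality (Proposition~\ref{prop:qc}) and prove Theorem~\ref{thm:main}. In Section~\ref{sec:measure} we deduce Theorem~\ref{thm:measure} and close with two remarks.

\section{Notation and preliminaries}\label{sec:prelim}

We write $B(x,r)$ for open balls in $\R^m$ and $D=(-\frac12,\frac12)^m$. For a matrix $X=(x_{jk})\in\R^{(n-m)\times m}$, we denote by $|X|$ its Euclidean norm and by $ad(X)$ the list of its minors of all orders. We single out the minor
\[
\Delta(X):=x_{11}x_{22}-x_{12}x_{21},\qquad\text{which satisfies}\quad|\Delta(X)|\le|Xe_1|\,|Xe_2|\le\tfrac12|X|^2 .
\]
For $m=2$ and $n=4$ this is the determinant.

\subsection{Multivalued maps}
Let $\A_q=\A_q(\R^{n-m})$ be the space of sums $\sum_{i=1}^q[y_i]$ of $q$ Dirac masses in $\R^{n-m}$, with the distance
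\[
\G\Big(\sum_i[y_i],\sum_i[z_i]\Big)=\min_\sigma\Big(\sum_i|y_i-z_{\sigma(i)}|^2\Big)^{1/2},
\]
where $\sigma$ ranges over permutations. Sobolev maps into $\A_q$ are defined as in \cite{DS11}. Weak convergence $f^k\rightharpoonup f$ in $W^{1,p}$ means that $\G(f^k,f)\to0$ in $L^p$ and that the differentials $Df^k$ are bounded in $L^p$. We need three standard facts on Lipschitz maps.

\begin{itemize}
\item[(P1)] \emph{Differentiability} \cite[Theorem~1.13]{DS11}, \cite[Lemma~1.1]{DS15}. A Lipschitz map $f=\sum_i[f_i]$ has a differential $Df=\sum_i[Df_i]$ almost everywhere, and $|Df_i\,e|\le\Lip(f)$ for unit vectors $e$. The average $\frac1q\sum_if_i$ is Lipschitz, with differential $\frac1q\sum_iDf_i$. If $f$ and $g$ are Lipschitz, then $Df=Dg$ a.e.\ on $\{f=g\}$.
\item[(P2)] \emph{Extension} \cite[Theorem~1.7]{DS11}. A Lipschitz map from any subset of $\R^m$ to $\A_q$ extends to $\R^m$, and its Lipschitz constant increases at most by a factor depending only on $q$ and the dimensions.
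\item[(P3)] \emph{Stokes' formula.} If $g$ is Lipschitz on the closure of a cube $D'$ and $g(x)=q[a+Xx]$ on $\bd D'$, then
\[
\int_{D'}\sum_{i=1}^q\Delta(Dg_i)=q\,|D'|\,\Delta(X).
\]
This is \cite[Theorem~0.5]{DFS} (polyconvexity implies quasiconvexity) for the two integrands $\pm\sum_i\Delta(X_i)$, after a rescaling; see also \cite[Theorem~2.1]{DS15}.
\end{itemize}

\subsection{Gaussian images}
We regard the oriented Grassmannian $\Gr(m,n)$ as the compact set of unit simple $m$-vectors in $\R^n$. As in \cite{DD}, weak-$*$ convergence of measures is tested against $C(\Gr(m,n))$, and the barycenter of $\mu$ is $\int\omega\,d\mu(\omega)$. Writing $\R^n=\R^m\times\R^{n-m}$, set
\[
\wM(X):=(e_1+Xe_1)\wedge\dots\wedge(e_m+Xe_m),\qquad P(X):=\frac{\wM(X)}{\|\wM(X)\|}.
\]
Up to signs, the coordinates of $\wM(X)$ are $1$ and the minors of $X$. The map $P$ is a homeomorphism onto the open set $\Gr^+(m,n)$ of planes which are positively oriented over $\R^m$. The weighted Gaussian image $\gamma_f$ of the graph of a Lipschitz map $f:\overline B\to\A_Q$ is the push-forward of the area measure of the graph, counted with multiplicity, under its tangent plane map. By the area formula \cite[Corollary~1.11]{DS15}, every bounded Borel function $\Phi$ on $\Gr(m,n)$ satisfies
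\begin{equation}\label{eq:area}
\int\Phi\,d\gamma_f=\int_B\sum_{i=1}^Q\Phi\big(P(Df_i)\big)\,\|\wM(Df_i)\|\,dx .
\end{equation}

\subsection{Anisotropic integrands}
A $Q$-integrand is a measurable real function $F(a,X)$ of $a\in(\R^{n-m})^Q$ and $X\in(\R^{(n-m)\times m})^Q$ which does not change when the same permutation is applied to $a$ and to $X$. The following notions are those of \cite{DFS}; we spell out the second one only for the integrands in \eqref{eq:energy}.

\begin{definition}\label{def:conv}
A $Q$-integrand $F$ is \emph{polyconvex} if for each $a$ there is a convex function $g_a$ with $F(a,X_1,\dots,X_Q)=g_a(ad(X_1),\dots,ad(X_Q))$.

For $\psi$ continuous, the $Q$-integrand $\bar\psi$ is \emph{quasiconvex} if
\[
\sum_{j=1}^Jq_j\,\psi(X_j)\le\sum_{j=1}^J\int_D\bar\psi(Df^j)
\]
whenever $q_1+\dots+q_J=Q$, the points $a_j$ are distinct, and $f^j\in\Lip(\overline D,\A_{q_j})$ equals $q_j[a_j+X_jx]$ on $\bd D$. Here and below, $\bar\psi$ denotes the sum of $\psi$ over all the sheets of the map at hand.
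\end{definition}

We use the following special case of \cite[Theorem~0.2]{DFS}.

\begin{theorem}[\cite{DFS}]\label{thm:DFS}
Let $1<p<\infty$, and let $\psi$ be continuous with $0\le\psi(X)\le C(1+|X|^p)$. If the $Q$-integrand $\bar\psi$ is quasiconvex, then $E_\psi$ is weakly lower semicontinuous in $W^{1,p}(\Omega,\A_Q)$.
\end{theorem}

\section{An explicit non-polyconvex integrand: Proof of Theorem~\ref{thm:main}}\label{sec:integrand}

\subsection{Definition of the integrand}
The number of sheets enters the construction only through the constant in the following form of the Lipschitz truncation lemma. Its proof is given in the next subsection.

\begin{lemma}\label{lem:trunc}
There is $L=L(m,n,Q)\ge1$ with the following property. Let $q\le Q$ and let $f:\R^m\to\A_q$ be Lipschitz. Set $w:=\max_i|Df_i|$, and let $V$ be the union of all open balls $B'$ such that $\fint_{B'}w>3$. Then there is an $L$-Lipschitz map $g:\R^m\to\A_q$ with $g=f$ on $\R^m\setminus V$.
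\end{lemma}

We fix $\Lambda:=5^mQL^2$ and define
\begin{equation}\label{eq:psi}
\psi(X):=\max\big\{\min\{|\Delta(X)|,5\},\ \Lambda(|X|-2)\big\}.
\end{equation}
This function is continuous, and $0\le\psi(X)\le5+\Lambda|X|$. If $|X|\le3$, then $|\Delta(X)|\le\frac92<5$. If $|X|\ge3$, then $\Lambda(|X|-2)\ge5$. Hence
\begin{equation}\label{eq:cases}
\psi(X)=
\begin{cases}
\max\{|\Delta(X)|,\ \Lambda(|X|-2)\}&\text{if }|X|\le3,\\
\Lambda(|X|-2)&\text{if }|X|\ge3.
\end{cases}
\end{equation}

\subsection{Quasiconvexity}
Assuming Lemma~\ref{lem:trunc} for the moment, we prove the inequality on which both theorems rest.

\begin{proposition}\label{prop:qc}
Let $q\le Q$ and let $U\subseteq\R^m$ be an open ball or cube. If $f\in\Lip(\overline U,\A_q)$ equals $q[a+Xx]$ on $\bd U$, then
\begin{equation}\label{eq:qc}
\int_U\bar\psi(Df)\ge q\,|U|\,\psi(X).
\end{equation}
\end{proposition}

\begin{proof}
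By \eqref{eq:cases}, one of the following two cases occurs.

\smallskip
\noindent\textit{Case 1: $\psi(X)=\Lambda(|X|-2)$.}
The average of $f$ equals $a+Xx$ on $\bd U$, so (P1) gives $\int_U\sum_iDf_i=q|U|X$. Therefore
\[
\int_U\bar\psi(Df)\ge\Lambda\int_U\sum_i\big(|Df_i|-2\big)\ge q|U|\,\Lambda(|X|-2)=q|U|\,\psi(X).
\]

\noindent\textit{Case 2: $|X|<3$ and $\psi(X)=|\Delta(X)|$.}
Extend $f$ to a Lipschitz map on $\R^m$ by setting $f(x)=q[a+Xx]$ outside $U$, and let $w$, $V$ and $g$ be as in Lemma~\ref{lem:trunc}. Every ball $B'$ satisfies
\[
\fint_{B'}w\le|X|+\|w\|_\infty\frac{|B'\cap U|}{|B'|}.
\]
Since $|X|<3$, the balls which make up $V$ all meet $U$ and have uniformly bounded radii. Thus $V$ is bounded, and we may fix an open cube $D'\supseteq U\cup V$. We compare $\bar\psi(Df)$ with $\sum_i|\Delta(Dg_i)|$, first outside $V$ and then on $V$.

Almost everywhere outside $V$ we have $w\le3$, by Lebesgue's differentiation theorem, and $Df=Dg$, by (P1). So \eqref{eq:cases} gives
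\begin{equation}\label{eq:good}
\bar\psi(Df)\ge\sum_i|\Delta(Dg_i)|\qquad\text{a.e. in }D'\setminus V.
\end{equation}
By Vitali's covering lemma, there are at most countably many disjoint balls $B_k\subseteq V$ with $\fint_{B_k}w>3$ and $|V|\le5^m\sum_k|B_k|$. Moreover $\bar\psi(Df)\ge\max\{0,\Lambda(w-2)\}$ by \eqref{eq:psi}, and $|\Delta(Dg_i)|\le L^2$ by (P1). Hence, by the choice of $\Lambda$,
\begin{equation}\label{eq:bad}
\int_V\bar\psi(Df)\ge\Lambda\sum_k\int_{B_k}(w-2)\ge\Lambda\sum_k|B_k|\ge QL^2|V|\ge\int_V\sum_i|\Delta(Dg_i)|.
\end{equation}
On $\bd D'$ we have $g=f=q[a+Xx]$. Combining \eqref{eq:good}, \eqref{eq:bad} and (P3), we obtain
\[
\int_{D'}\bar\psi(Df)\ge\Big|\int_{D'}\sum_i\Delta(Dg_i)\Big|=q|D'|\,|\Delta(X)|=q|D'|\,\psi(X).
\]
Since $\bar\psi(Df)=q\psi(X)$ a.e.\ in $D'\setminus U$, this is \eqref{eq:qc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Fix $x\notin V$. The function $v(z):=\G(f(z),f(x))$ is Lipschitz and vanishes at $x$. By the triangle inequality, $|\nabla v|\le\sqrt Q\,w$ wherever $v$ and $f$ are differentiable. Integrating along the rays from $x$, and using $x\notin V$, we get for every $r>0$
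\[
\fint_{B(x,r)}\G(f(z),f(x))\,dz\le r\int_0^1\fint_{B(x,\tau r)}|\nabla v|\,dz\,d\tau\le3\sqrt Q\,r .
\]
Now let $x,y\notin V$ be distinct, and set $r=|x-y|$. The ball $B'$ with diameter $[x,y]$ is contained in $B(x,r)$ and in $B(y,r)$, and has $2^{-m}$ times their volume. Therefore
\[
\G(f(x),f(y))\le\fint_{B'}\big(\G(f(x),f(z))+\G(f(z),f(y))\big)\,dz\le 2^{m+1}\cdot3\sqrt Q\,|x-y| .
\]
It remains to extend the restriction of $f$ to $\R^m\setminus V$ by means of (P2).
\end{proof}

\subsection{Proof of the main result}
Let $\diag(b,c)$ be the matrix with $x_{11}=b$, $x_{22}=c$ and all other entries zero. Its only minors that can be nonzero are $b$, $c$ and $bc$. Set $t:=2\Lambda$ and $s:=\frac{2t}{t+1}<2$, and define
\begin{gather*}
X_0=\diag(1,1),\qquad X_1=\diag(s,0),\qquad X_2=\diag(0,s),\qquad X_3=\diag(t,t),\\
\theta_1=\theta_2=\tfrac12(1-t^{-2}),\qquad\theta_3=t^{-2}.
\end{gather*}
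The weights are positive and sum to $1$. Since $\theta_1s+\theta_3t=\frac{t-1}t+\frac1t=1$ and $\theta_3t^2=1$, we have
\begin{equation}\label{eq:minors}
\sum_{j=1}^3\theta_j\,ad(X_j)=ad(X_0).
\end{equation}
On the other hand, \eqref{eq:cases} gives $\psi(X_0)=1$, $\psi(X_1)=\psi(X_2)=0$ and $\psi(X_3)<\sqrt2\,\Lambda t$. Hence
\begin{equation}\label{eq:gap}
\sum_{j=1}^3\theta_j\,\psi(X_j)<\frac{\sqrt2\,\Lambda}{t}=\frac1{\sqrt2}<1=\psi(X_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ be given by \eqref{eq:psi}. By \eqref{eq:minors} and \eqref{eq:gap}, $\psi$ is not a convex function of the minors. Since $\bar\psi(X,\dots,X)=Q\psi(X)$, the $Q$-integrand $\bar\psi$ is not polyconvex either.

Applying Proposition~\ref{prop:qc} with $U=D$ to each map $f^j$ in Definition~\ref{def:conv} and summing over $j$, we see that $\bar\psi$ is quasiconvex. As $\psi$ is continuous, nonnegative and of linear growth, Theorem~\ref{thm:DFS} gives the weak lower semicontinuity of $E_\psi$ for $1<p<\infty$. The case $p=\infty$ follows, because weak-$*$ convergence in $W^{1,\infty}$ implies weak convergence in $W^{1,2}$ on the bounded set $\Omega$.
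\end{proof}

\section{A non-approximable measure: Proof of Theorem~\ref{thm:measure}}\label{sec:measure}

We keep the notation of Section~\ref{sec:integrand}. After a shift of the slopes by $X_0$, the integrand $\psi$ separates the three-point measure above from all Gaussian images of $Q$-graphs.

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Set $Y_j:=X_j-X_0$ and
\[
\mu:=Q|B|\sum_{j=1}^3\theta_j\,\|\wM(Y_j)\|\,[P(Y_j)].
\]
By \eqref{eq:minors} we have $\sum_j\theta_jY_j=0$. Using $(b-1)(c-1)=bc-b-c+1$, we also get $\sum_j\theta_j\Delta(Y_j)=1-2+1=0$. The other minors of order at least two of each $Y_j$ vanish. Hence the barycenter of $\mu$ is
\[
Q|B|\sum_{j=1}^3\theta_j\,\wM(Y_j)=Q|B|\,e_1\wedge\dots\wedge e_m .
\]

Define $\Phi:\Gr(m,n)\to\R$ by
\[
\Phi(P(Y)):=\frac{\psi(X_0+Y)-1}{\|\wM(Y)\|}\quad\text{on }\Gr^+(m,n),\qquad\Phi:=0\quad\text{elsewhere}.
\]
This Borel function is bounded, because $\psi$ has linear growth and $\|\wM(Y)\|\ge\max\{1,|Y|\}$. By \eqref{eq:gap},
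\[
\int\Phi\,d\mu=Q|B|\Big(\sum_{j=1}^3\theta_j\,\psi(X_j)-1\Big)<0 .
\]
Now let $f\in\Lip(\overline B,\A_Q)$ equal $Q[0]$ on $\bd B$. By \eqref{eq:area}, and by Proposition~\ref{prop:qc} applied to the map $x\mapsto\sum_i[f_i(x)+X_0x]$,
\[
\int\Phi\,d\gamma_f=\int_B\sum_{i=1}^Q\psi(X_0+Df_i)\,dx-Q|B|\ge0 .
\]

Suppose that $c_k\gamma_{f^k}\rightharpoonup\mu$ weakly-$*$, for some such maps $f^k$ and some constants $c_k>0$. The bounded function $\Phi$ is continuous on the open set $\Gr^+(m,n)$, which carries $\mu$. The portmanteau theorem then gives $\int\Phi\,d\mu=\lim_kc_k\int\Phi\,d\gamma_{f^k}\ge0$, a contradiction.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}\label{rmk:average}
If one wants only the statement of \cite[Theorem~1.1]{DD}, and not an integrand of the form $\bar\psi$, the case of one sheet is enough. Let $\psi_1$ be the function \eqref{eq:psi} built for $Q=1$, where (P1)--(P3) are classical. For arbitrary $Q$, set
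\[
F(a,X_1,\dots,X_Q):=\psi_1\Big(\frac1Q\sum_iX_i\Big).
\]
This $Q$-integrand is not polyconvex, since $F(a,X,\dots,X)=\psi_1(X)$. Its energy at $f$ is the $\psi_1$-energy of the average of $f$, and averaging preserves weak convergence in $W^{1,p}$. Semicontinuity thus follows from the case $Q=1$ of Theorem~\ref{thm:DFS}, for which see \cite{AF}. The same reduction applies to any nonnegative, quasiconvex, non-polyconvex function of linear growth, such as those of \cite{Zha}. It does not address the question of \cite{DLY}.
\end{remark}

\begin{remark}
The integrand in Theorem~\ref{thm:main} can be taken smooth and strictly positive. Adding a linear map to every sheet shows that \eqref{eq:qc} holds for all translates of $\psi$, and hence for its mollifications. By Jensen's inequality, \eqref{eq:qc} is also preserved when we add the convex function $\varepsilon\sqrt{1+|X|^2}$. Finally, $\sum_j\theta_j\psi(X_j)<\psi(X_0)$ still holds if $\varepsilon$ and the mollification scale are small.
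\end{remark}

\end{document}
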